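\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Lef}{\mathbb{L}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\sst}{\mathrm{ss}}

\title{Jack Littlewood--Richardson coefficients and flagged quiver representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stanley conjectured in 1989 that $\langle J_\mu J_\nu,J_\lambda\rangle$ is a polynomial in the Jack parameter $\alpha$ with non-negative coefficients. We show that it is non-negative whenever $\lambda$ has at most $N$ rows, $N\geq 3$, and $\alpha\geq\max\bigl(N,\binom{N-1}{2}+1\bigr)$. The rows may be of any length.

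The proof rests on a formula which expresses the coefficient as a finite sum of positive integrals, weighted by Poincar\'e polynomials of smooth projective varieties evaluated at $\ee^{\ii\pi/\alpha}$. The hard Lefschetz theorem shows that the weights are non-negative.

As a corollary, the highest and the lowest non-zero coefficient of Stanley's polynomial are positive for every triple of partitions.
\end{abstract}

\maketitle

\section{Introduction}

We study the signs of the \emph{Jack Littlewood--Richardson coefficients}, defined by
\[
P_\mu P_\nu=\sum_\lambda f^\lambda_{\mu\nu}(\alpha)\,P_\lambda .
\]
Here $P_\lambda$ is the Jack polynomial, that is, the limit of the Macdonald polynomial $P_\lambda(x;t^\alpha,t)$ as $t\to1$.

Much is known about positivity of Macdonald polynomials at $q=0$. Alexandersson \cite{Ale} expands Hall--Littlewood polynomials positively in permuted-basement $t$-atoms. Du, Jin and Lin \cite{DJL} give a positive rule for multiplying a $t$-atom by a Hall--Littlewood polynomial, which extends the refined Littlewood--Richardson rule in \cite{HLMW}. For general $q$, positivity of products is open even for the symmetric polynomials, and Yip's rule \cite{Yip} contains signs. In the Jack limit, the problem goes back to Stanley \cite[Conj.~8.3]{Sta}. He conjectured that
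\[
g^\lambda_{\mu\nu}(\alpha)=\langle J_\mu J_\nu,J_\lambda\rangle\in\N[\alpha].
\]
Since $g^\lambda_{\mu\nu}$ is a positive multiple of $f^\lambda_{\mu\nu}$, this would imply that $f^\lambda_{\mu\nu}(\alpha)\ge0$ for all $\alpha>0$.

This inequality is classical for $\alpha\in\{\frac12,1,2\}$, where Jack polynomials are spherical functions, see \cite[Ch.~VII]{Mac}. The conjecture is also known for several families where the ordinary Littlewood--Richardson coefficient $c^\lambda_{\mu\nu}=f^\lambda_{\mu\nu}(1)$ is one, see \cite{Sta,CJ,Naq,AM}. Mickler \cite{Mic} investigates the first example of higher multiplicity. We know of no published result that covers all triples with at most $N$ rows, for some $N\ge3$, at any other value of $\alpha$.

For $N\ge3$, let
\[
\alpha_N=\max\left(N,\ \binom{N-1}{2}+1\right),\qquad\text{so that}\quad \alpha_3=3,\ \alpha_4=4,\ \alpha_5=7,\ \dotsc
\]
Our results are the following:
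\begin{itemize}
\item If $\lambda$ has at most $N$ rows and $\alpha\ge\alpha_N$, then $f^\lambda_{\mu\nu}(\alpha)\ge0$. If moreover $c^\lambda_{\mu\nu}>0$ and $\alpha>\alpha_N$, the inequality is strict. This is Theorem~\ref{thm:main}.
\item The same holds, with any number of rows, if $\lambda$ has at most $N$ columns and $\alpha\le1/\alpha_N$, see Corollary~\ref{cor:dual}.
\item For every triple with $g^\lambda_{\mu\nu}\ne0$, the highest and the lowest non-zero coefficient of $g^\lambda_{\mu\nu}$ are positive, see Corollary~\ref{cor:extreme}.
\item For $\alpha>N$, Theorem~\ref{thm:formula} writes $f^\lambda_{\mu\nu}(\alpha)$ in terms of positive integrals and Betti numbers of moduli spaces of flagged quiver representations.
\end{itemize}
We do not prove Stanley's conjecture. Our method says nothing about the middle coefficients of $g^\lambda_{\mu\nu}$, and the range of $\alpha$ that it covers depends on $N$.

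The starting point is the nested contour integral for Jack polynomials in \cite{AMOS}. It leads to the star-shaped quiver that Derksen and Weyman \cite{DW} use for Schur functions. We move the contour to the positive real axis, as one does when comparing the Morris and Selberg integrals \cite{FW}. It is known that the phases arising in such integrals are governed by quantum groups \cite{SV}. We identify them with Betti numbers by means of Reineke's Harder--Narasimhan recursion \cite{Rei}. The varieties that appear are quotients of the stable parts of Lusztig's flagged varieties \cite{Lus}.

\section{Preliminaries -- Jack polynomials and a star-shaped graph}

Throughout the paper, $\theta=1/\alpha>0$ and $N\ge3$. Integrals over compact tori are taken with respect to the normalized Haar measure, and powers of $1-z$ are given by the principal branch.

\subsection{Jack polynomials}

We need the following facts from \cite[VI.10]{Mac}. There are constants $b_\kappa>0$ such that
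\begin{equation}\label{eq:cauchy}
\prod_{a,b}(1-x_ay_b)^{-\theta}=\sum_\kappa b_\kappa P_\kappa(x)P_\kappa(y).
\end{equation}
In $j$ variables, $P_\kappa=0$ if $\ell(\kappa)>j$. The remaining $P_\kappa$ satisfy $P_{\kappa+(1^j)}=y_1\dotsm y_jP_\kappa$, and they are orthogonal on the torus $|y_1|=\dots=|y_j|=1$ with respect to
\[
\Delta(y)=\prod_{a\ne b}(1-y_a/y_b)^\theta=\prod_{a<b}|1-y_a/y_b|^{2\theta}.
\]
We write $\|P_\kappa\|_j$ for the corresponding norm. The coefficient $f^\lambda_{\mu\nu}$ is a rational function of $\alpha$ with no positive poles, and it is zero if $\ell(\mu)$ or $\ell(\nu)$ exceeds $\ell(\lambda)$.

Until Section~\ref{sec:positive}, we fix partitions $\lambda,\mu,\nu$ with at most $N$ rows and with $|\lambda|=|\mu|+|\nu|$.

\subsection{The graph}

Let $\Q$ be the quiver with one central node and three legs, which we name after $\mu$, $\nu$ and $\lambda$. Each leg is a path with nodes at levels $1,\dots,N-1$, and the center is at level $N$. On the $\mu$-leg and the $\nu$-leg the arrows go from level $j+1$ to level $j$. On the $\lambda$-leg they go from level $j$ to level $j+1$. The \emph{dimension} $d_i$ of a node $i$ is its level. We write $i\sim j$ for adjacent nodes, and note that
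\begin{equation}\label{eq:fund}
\sum_{j\sim i}d_j-2d_i=\begin{cases}N-3&\text{if $i$ is the center,}\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{definition}
Let $X$ be a set with $d_i$ vertices of \emph{color} $i$ for each node $i$, and let $n=|X|$. We make $X$ into a directed graph with edge set $E$ as follows.
\begin{itemize}
\item There is an \emph{outer edge} $a\to b$ if $\Q$ has an arrow from the color of $a$ to the color of $b$.
\item There is an \emph{inner edge} $a\to b$ if $a\ne b$ have the same color.
\end{itemize}
\end{definition}

For an edge $e=(a\to b)$, let $\partial e\in\R^X$ be the vector with $1$ at $a$, with $-1$ at $b$ and with zeros elsewhere. We put $x_e=x_a-x_b$ for additive variables and $z^{\partial e}=z_a/z_b$ for multiplicative ones. For $\zeta\in\R^X$ and $S\subseteq X$, let $\zeta(S)=\sum_{a\in S}\zeta_a$.

A \emph{weight} is a vector $\zeta\in\R^X$ that is constant on each color and has $\zeta(X)=0$. It is \emph{generic} if $\zeta(S)\ne0$ whenever $\emptyset\ne S\subsetneq X$. Some color has only one vertex, so the numbers of vertices of each color in such an $S$ are never proportional to the $d_i$. Hence the generic weights form the complement of finitely many hyperplanes.

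We define an integral weight $\xi$. At level $j<N$ of the three legs, it takes the values
\[
-(\mu_j-\mu_{j+1}),\qquad-(\nu_j-\nu_{j+1}),\qquad \lambda_j-\lambda_{j+1},
\]
respectively. At the center, it takes the value $\lambda_N-\mu_N-\nu_N$. Indeed, $\xi(X)=|\lambda|-|\mu|-|\nu|=0$.

\begin{lemma}\label{lem:forests}
The outer edges can be partitioned into $N$ forests.
\end{lemma}
\begin{proof}
Number the vertices of each color. Let the $k$-th set consist of the edges that join a vertex at some level $j$ to the $k$-th vertex at level $j+1$ of the same leg. In this set, each vertex has at most one edge to a higher level, so there are no cycles.
\end{proof}

The next lemma is Kac's estimate for the fundamental region \cite{Kac}.

\begin{lemma}\label{lem:cuts}
Let $\emptyset\ne S\subsetneq X$. Let $m(S)$ be the number of outer edges with exactly one end in $S$, and let $k(S)$ be the number of inner edges from $X\setminus S$ to $S$. Then $m(S)\ge2k(S)+1$.
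\end{lemma}
\begin{proof}
Suppose that $S$ has $p_id_i$ vertices of color $i$. From the identity
\[
p_i(1-p_j)+p_j(1-p_i)=(p_i-p_j)^2+p_i(1-p_i)+p_j(1-p_j)
\]
we get
\[
m(S)-2k(S)=\sum_{i\to j}d_id_j(p_i-p_j)^2+\sum_id_ip_i(1-p_i)\Bigl(\sum_{j\sim i}d_j-2d_i\Bigr).
\]
The second sum is non-negative by \eqref{eq:fund}. The first is positive, since the $p_i$ are not all equal.
\end{proof}

\section{Two kinds of integrals}

In this section and the next two, we assume that $0<\theta<1/N$. Fix $\delta>0$ such that
\begin{equation}\label{eq:delta}
N\theta+\delta\cdot\#\{\text{inner edges}\}<1 .
\end{equation}
Let $\tau$ be a complex parameter in the strip $-\theta\le\operatorname{Re}\tau\le\delta$, and set
\[
\theta_e=\theta\ \text{ for outer edges},\qquad\theta_e=\tau\ \text{ for inner edges}.
\]
The case of interest is $\tau=-\theta$. We reach it by analytic continuation from $\tau>0$.

\subsection{The torus integral}

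Define
\[
Z(\tau)=\int_{(S^1)^X}z^{-\xi}\prod_{e\in E}(1-z^{\partial e})^{-\theta_e}\,dz .
\]

\begin{proposition}\label{prop:CT}
The function $Z$ is continuous on the strip and holomorphic in its interior. Furthermore, $Z(-\theta)=K\cdot f^\lambda_{\mu\nu}(\alpha)$ for an explicit constant $K>0$.
\end{proposition}
\begin{proof}
For $\tau$ in a compact set, the integrand is bounded by a constant times its absolute value at $\tau=\delta$. Partition $E$ into the forests from Lemma~\ref{lem:forests} and the single inner edges. At $\tau=\delta$, each part $F$ has a common exponent $\theta_F$, and $\sum_F\theta_F<1$ by \eqref{eq:delta}. We can thus choose $p_F$ with $\sum_F1/p_F=1$ and $p_F\theta_F<1$. The $z^{\partial e}$, $e\in F$, are independent coordinates, so $\prod_{e\in F}|1-z^{\partial e}|^{-p_F\theta_F}$ is integrable. H\"older's inequality now gives the first statement.

Let $\tau=-\theta$, so that the inner edges contribute one factor $\Delta$ for each color. For the outer edges, replace $z^{\partial e}$ by $rz^{\partial e}$ with $0<r<1$. By \eqref{eq:cauchy} and orthogonality, we have for $\ell(\kappa)\le j$ that
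\begin{equation}\label{eq:step}
\int\prod_{a=1}^{j+1}\prod_{b=1}^{j}(1-rx_a/y_b)^{-\theta}\,P_\kappa(y)\Delta(y)\,dy=r^{|\kappa|}\,b_\kappa\|P_\kappa\|_j^2\,P_\kappa(x).
\end{equation}
Let $\mu^{(j)}=(\mu_1-\mu_{j+1},\dots,\mu_j-\mu_{j+1})$, and integrate out the $\mu$-leg from level $1$ upwards. At level $j$, the factor from $z^{-\xi}$ turns $P_{\mu^{(j-1)}}$ into $P_{\mu^{(j)}}$, and we apply \eqref{eq:step} with $\kappa=\mu^{(j)}$. The $\nu$-leg is treated in the same way, and the $\lambda$-leg by the complex conjugate of \eqref{eq:step}. What remains at the center is
\[
\int P_\mu P_\nu\overline{P_\lambda}\,\Delta=f^\lambda_{\mu\nu}\,\|P_\lambda\|_N^2 .
\]
Finally let $r\to1$. Dominated convergence applies, since $|1-rz|\ge\sqrt r\,|1-z|$ when $|z|=1$. We obtain the statement with
\[
K=\|P_\lambda\|_N^2\prod_{j=1}^{N-1}\ \prod_{\kappa=\mu^{(j)},\,\nu^{(j)},\,\lambda^{(j)}}b_\kappa\|P_\kappa\|_j^2 .\qedhere
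\]
\end{proof}

\subsection{The chamber integrals}

Consider the weight
\[
\eta_\theta=\xi+\frac\theta2\sum_{e\text{ outer}}\partial e .
\]
For each arrow of $\Q$, take the sum of $\partial e$ over the outer edges that lie over it. Since $\Q$ is a tree, these sums form a basis of the space of weights. Hence every rational weight $\eta$ sufficiently close to $\eta_\theta$ can be written as
\begin{equation}\label{eq:eta}
\eta=\xi+\sum_{e\text{ outer}}s_e\,\partial e,\qquad s_e\in\mathbb Q,\qquad\sum_{e\text{ outer}}\Bigl|s_e-\frac\theta2\Bigr|<\frac\theta4 .
\end{equation}
We fix any \emph{generic} weight $\eta$ of this form, and put $s_e=0$ for inner edges. Note that $0\le s_e<1$ for all $e$.

Let $\sigma=(\sigma_1,\dots,\sigma_n)$ be an ordering of $X$, and let $S_k=\{\sigma_1,\dots,\sigma_k\}$. We write $E_\sigma$ for the set of edges $a\to b$ such that $b$ precedes $a$.

\begin{definition}
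The ordering $\sigma$ is \emph{admissible} if $\eta(S_k)<0$ for $1\le k<n$. For such $\sigma$, let
\[
I_\sigma(\tau)=\int_{x_{\sigma_1}<\dots<x_{\sigma_n}}\ee^{-\xi\cdot x}\prod_{e\in E}\bigl|1-\ee^{x_e}\bigr|^{-\theta_e}\,dx .
\]
\end{definition}
Here $x$ is taken modulo constant vectors. The measure is $dx=\prod_{e\in T}dx_e$, where $T$ is any spanning tree on $X$. It does not depend on $T$.

\begin{lemma}\label{lem:converge}
For admissible $\sigma$, the integral $I_\sigma(\tau)$ converges absolutely on the strip. It is continuous there, holomorphic in the interior, and positive for real $\tau$.
\end{lemma}
\begin{proof}
Let $t_k=x_{\sigma_{k+1}}-x_{\sigma_k}>0$. Since $|1-\ee^x|=\ee^{\max(x,0)}(1-\ee^{-|x|})$, the integrand equals
\[
\exp\Bigl(-\sum_{k=1}^{n-1}\rho(S_k)t_k\Bigr)\prod_{e\in E}\bigl(1-\ee^{-|x_e|}\bigr)^{-\theta_e},
\qquad
\rho(S)=-\xi(S)+\sum_{e\text{ enters }S}\theta_e .
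\]
By \eqref{eq:eta},
\[
\rho(S)=-\eta(S)+\sum_{\substack{e\text{ outer}\\ e\text{ leaves }S}}s_e+\sum_{\substack{e\text{ outer}\\ e\text{ enters }S}}(\theta-s_e)+\tau\,k(S).
\]
For $S=S_k$, admissibility and Lemma~\ref{lem:cuts} give
\[
\operatorname{Re}\rho(S)\ge\frac\theta2\,m(S)-\frac\theta4-\theta\,k(S)\ge\frac\theta4 .
\]
The product over $E$ is bounded in absolute value by its value at $\tau=\delta$. By the H\"older argument in Proposition~\ref{prop:CT}, the integral of the latter over a unit cube is bounded independently of the cube. Summing over cubes proves the lemma.
\end{proof}

\section{From the torus to real chambers}

\subsection{Stable sets of edges}

\begin{definition}
A set $G\subseteq E$ is \emph{stable} if $\eta$ is a non-negative linear combination of the vectors $\partial e$, $e\in G$.
\end{definition}

By the max-flow min-cut theorem and genericity, $G$ is stable if and only if
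\begin{equation}\label{eq:gale}
\eta(S)<0\quad\text{for all $\emptyset\ne S\subsetneq X$ such that no edge of $G$ leaves $S$.}
\end{equation}
In particular, $\sigma$ is admissible if $E_\sigma$ contains a stable set.

Every stable set is connected and spans $X$, since $\eta$ is generic. It follows that the flow polyhedron
\[
\Bigl\{\ell\in\R_{\ge0}^G:\ \sum_e\ell_e\,\partial e=\eta\Bigr\}
\]
is simple. Its non-empty faces correspond, by taking supports, to the stable subsets of $G$. Its vertices correspond to the stable spanning trees in $G$. Near the vertex $T$, the $\ell_e$ with $e\in G\setminus T$ are free non-negative coordinates.

\subsection{The chamber expansion}

Let $L_e=\ee^{2\pi\ii\theta_e}$, and define
\begin{equation}\label{eq:C}
C_\sigma(\tau)=\frac{1}{(2\pi\ii)^{n-1}}\prod_{e\in E_\sigma}\ee^{-\ii\pi\theta_e}\sum_{\substack{G\subseteq E_\sigma\\G\text{ stable}}}\ \prod_{e\in G}(L_e-1).
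\end{equation}

\begin{proposition}[Chamber expansion]\label{prop:chambers}
For all $\tau$ in the strip,
\[
Z(\tau)=\sum_{\sigma\text{ admissible}}C_\sigma(\tau)\,I_\sigma(\tau).
\]
\end{proposition}
\begin{proof}
Both sides are continuous on the strip and holomorphic in its interior. We may therefore assume that $0<\tau<\delta$, so that $0<\theta_e<1$ for all $e$.

\medskip\noindent
\textbf{Step 1: A sum over flows.}
Let $\Lambda$ be the set of $\ell\in\N^E$ with $\sum_e\ell_e\,\partial e=\xi$. Replace every $z^{\partial e}$ in $Z(\tau)$ by $rz^{\partial e}$, expand, and let $r\to1$. By dominated and monotone convergence,
\[
Z(\tau)=\sum_{\ell\in\Lambda}\prod_e\frac{(\theta_e)_{\ell_e}}{\ell_e!}<\infty .
\]
On $(0,1)$, consider the probability measure
\[
m_e(du)=\frac{\sin\pi\theta_e}{\pi}\,u^{\theta_e-1}(1-u)^{-\theta_e}\,du .
\]
It has moments $(\theta_e)_\ell/\ell!$, and
\begin{equation}\label{eq:stieltjes}
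\int\frac{m_e(du)}{1-uz}=(1-z)^{-\theta_e}\qquad\text{for }z\notin[1,\infty).
\end{equation}
Choose $\gamma\in\R^E$ such that the signed sum of $\gamma$ around each cycle of the graph is non-zero. For small $\epsilon>0$, put
\[
Z_\epsilon=\sum_{\ell\in\Lambda}\ee^{\ii\epsilon\gamma\cdot\ell}\prod_e\frac{(\theta_e)_{\ell_e}}{\ell_e!}
=\int\sum_{\ell\in\Lambda}\prod_e\bigl(u_e\ee^{\ii\epsilon\gamma_e}\bigr)^{\ell_e}\prod_em_e(du_e).
\]
Then $Z_\epsilon\to Z(\tau)$ as $\epsilon\to0$.

\medskip\noindent
\textbf{Step 2: A sum over trees.}
Since $0\le s_e<1$, the set $\Lambda$ consists of the lattice points of the rational polyhedron
\[
\Bigl\{\ell\in\R^E:\ \ell_e\ge-s_e,\ \sum_e\ell_e\,\partial e=\xi\Bigr\}.
\]
By \eqref{eq:eta}, this is a translate of the flow polyhedron of $E$. Brion's theorem states that the generating function of a rational polyhedron without lines is the sum of the rational generating functions of its vertex cones, see \cite[VIII.4]{Bar}. The lattice points in the cone at a stable tree $T$ are freely parametrized by $\ell_e\in\N$ for $e\notin T$.

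Given $T$, define $x,\phi\in\R^X$ modulo constants by $x_e=-\log u_e$ and $\phi_e=-\gamma_e$ for $e\in T$. Put $\gamma_e(T)=\gamma_e+\phi_e$ for all $e$. This is zero for $e\in T$, and it is non-zero for $e\notin T$ by the choice of $\gamma$. If $\sum_e\ell_e\,\partial e=\xi$, then
\[
\prod_e\bigl(u_e\ee^{\ii\epsilon\gamma_e}\bigr)^{\ell_e}=\ee^{-\xi\cdot(x+\ii\epsilon\phi)}\prod_{e\notin T}\bigl(u_e\ee^{x_e+\ii\epsilon\gamma_e(T)}\bigr)^{\ell_e}.
\]
Brion's theorem therefore reads
\[
\sum_{\ell\in\Lambda}\prod_e\bigl(u_e\ee^{\ii\epsilon\gamma_e}\bigr)^{\ell_e}
=\sum_{T\text{ stable}}\ee^{-\xi\cdot(x+\ii\epsilon\phi)}\prod_{e\notin T}\frac1{1-u_e\ee^{x_e+\ii\epsilon\gamma_e(T)}} .
\]
We integrate each term separately. For $e\notin T$ we use \eqref{eq:stieltjes}. For $e\in T$ we have $m_e(du_e)=\frac{\sin\pi\theta_e}{\pi}(\ee^{x_e}-1)^{-\theta_e}dx_e$ with $x_e>0$. The result is
\begin{equation}\label{eq:trees}
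Z_\epsilon=\sum_{T\text{ stable}}\int_{x_e>0,\ e\in T}\ee^{-\xi\cdot(x+\ii\epsilon\phi)}\prod_{e\in T}\frac{\sin\pi\theta_e}{\pi\,(\ee^{x_e}-1)^{\theta_e}}\prod_{e\notin T}\bigl(1-\ee^{x_e+\ii\epsilon\gamma_e(T)}\bigr)^{-\theta_e}dx .
\end{equation}

To justify this, note that the domain for $T$ is, up to measure zero, the union of the chambers $\sigma$ with $T\subseteq E_\sigma$. All of these are admissible. For $y\ge0$ and real $\beta$,
\begin{equation}\label{eq:bounds}
|1-y\ee^{\ii\beta}|\ge|\sin(\beta/2)|\,(1+y)\qquad\text{and}\qquad|1-y\ee^{\ii\beta}|\ge|1-y| .
\end{equation}
By the first inequality and \eqref{eq:stieltjes}, integration of the absolute value over $u_e$, for $e\notin T$, gives at most a constant times $(1+\ee^{x_e})^{-\theta_e}\le|1-\ee^{x_e}|^{-\theta_e}$. Each term is thus absolutely integrable by Lemma~\ref{lem:converge}.

\medskip\noindent
\textbf{Step 3: The limit $\epsilon\to0$.}
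The second inequality in \eqref{eq:bounds} allows us to take the limit inside \eqref{eq:trees}. The factor for $e\notin T$ tends to $|1-\ee^{x_e}|^{-\theta_e}$ times a phase. This phase is $1$ if $x_e<0$. If $x_e>0$, it is $\ee^{\pm\ii\pi\theta_e}$, with the sign of $\gamma_e(T)$. Since $\frac{\sin\pi\theta_e}\pi=\ee^{-\ii\pi\theta_e}\frac{L_e-1}{2\pi\ii}$, the coefficient of $I_\sigma(\tau)$ becomes
\begin{equation}\label{eq:shelling}
\frac{1}{(2\pi\ii)^{n-1}}\prod_{e\in E_\sigma}\ee^{-\ii\pi\theta_e}\sum_{\substack{T\subseteq E_\sigma\\T\text{ stable tree}}}\ \prod_{e\in T}(L_e-1)\prod_{e\in U_T}L_e ,
\end{equation}
where $U_T=\{e\in E_\sigma\setminus T:\gamma_e(T)>0\}$.

The flow polyhedron of $E_\sigma$ is bounded, as $E_\sigma$ has no directed cycles. On it, $\gamma\cdot\ell$ equals a constant plus $\sum_{e\notin T}\gamma_e(T)\ell_e$. So every non-empty face has a unique vertex where $\gamma\cdot\ell$ is minimal. The faces with minimal vertex $T$ are those with support $T\cup A$, where $A\subseteq U_T$. Since
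\[
\prod_{e\in U_T}L_e=\sum_{A\subseteq U_T}\prod_{e\in A}(L_e-1),
\]
the expression \eqref{eq:shelling} is equal to \eqref{eq:C}.
\end{proof}

\section{Flagged representations}

We now set $\tau=-\theta$, which means that an inner edge counts as \emph{minus one} outer edge. In this section we show that these negative edges correspond to dividing by a unipotent group.

\subsection{Moduli spaces}

Let $R$ be the space of complex representations of $\Q$ on the graded vector space with basis $X$. A point of $R$ has one matrix entry for each outer edge. The group $\mathsf G=\prod_i\mathrm{GL}(d_i)$ acts on $R$. A bar over a subgroup of $\mathsf G$ denotes its quotient by the scalars.

A weight $\zeta$ can be evaluated on a graded vector space through its dimension vector. A point of $R$ is \emph{$\zeta$-semistable} if $\zeta(W)\le0$ for all subrepresentations $W$. Let $R^{\st}$ be the open set of $\eta$-semistable points. As $\eta$ is generic, these points are stable.

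The quiver has no directed cycles. Hence, if $R^{\st}$ is non-empty, there is a principal $\bar{\mathsf G}$-bundle $R^{\st}\to\M$ over a smooth projective variety, and $\M$ carries a universal family \cite{Kin,Rei}. By \eqref{eq:fund},
\begin{equation}\label{eq:dim}
\dim\M=\sum_{i\to j}d_id_j-\sum_id_i^2+1=\frac{N(N-3)}2+1=\binom{N-1}2 .
\end{equation}

For an ordering $\sigma$, let $B\subseteq\mathsf G$ be the Borel subgroup that fixes the span of every $S_k$. Let $V\subseteq R$ be the linear subspace where all these spans are subrepresentations. Thus $V$ has one coordinate for each outer edge in $E_\sigma$. The unipotent radical of $B$ has one coordinate for each inner edge in $E_\sigma$.

\begin{definition}
The \emph{flagged moduli space} of $\sigma$ is $\M_\sigma=(V\cap R^{\st})/\bar B$.
\end{definition}

This is a closed subvariety of the flag bundle $R^{\st}/\bar B$ over $\M$. It is either empty, or smooth, irreducible and projective. We define
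\[
\pp_\sigma(v)=\sum_k\dim H^k(\M_\sigma;\mathbb Q)\;v^{\,k-\dim\M_\sigma},
\]
which is zero if $\M_\sigma$ is empty.

\subsection{The coefficients as Poincar\'e polynomials}

\begin{proposition}\label{prop:poincare}
We have $C_\sigma(-\theta)=\bigl(\frac{\sin\pi\theta}\pi\bigr)^{n-1}\,\pp_\sigma(\ee^{\ii\pi\theta})$.
\end{proposition}
\begin{proof}
Let $v$ be an indeterminate and $\Lef=v^2$. Put $L_e=\Lef$ for outer edges and $L_e=\Lef^{-1}$ for inner edges. For a variety $Y$, let $[Y]$ be its virtual Poincar\'e polynomial in $v$. It is additive, it is multiplicative in Zariski locally trivial fibrations, and it is the usual Poincar\'e polynomial if $Y$ is smooth and projective. We compare two Harder--Narasimhan recursions.

Let $\emptyset\ne S\subseteq X$. Its \emph{slope} is $\eta(S)/|S|$, and slopes of graded vector spaces are defined in the same way. Let $E_\sigma(S)$ be the set of edges of $E_\sigma$ with both ends in $S$. Below, the sums marked with $*$ are over ordered set partitions $(A_1,\dots,A_r)$ of $S$ with strictly decreasing slopes. An edge between different blocks is \emph{backward} if it goes from a later block to an earlier one, and \emph{forward} otherwise.

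\medskip\noindent
\textbf{Graphs.}
Call $G\subseteq E_\sigma(S)$ \emph{semistable} if no non-empty subset of $S$ that has larger slope than $S$ is closed under the edges of $G$. Let
\[
h(S)=\sum_{G\text{ semistable}}\ \prod_{e\in G}(L_e-1).
\]
By \eqref{eq:gale}, $h(X)$ is the sum in \eqref{eq:C}.

View an arbitrary $G\subseteq E_\sigma(S)$ as a representation with a one-dimensional space at each vertex. Its Harder--Narasimhan filtration gives a unique partition as above, such that $G$ is semistable on each block and has no forward edges. The backward edges are arbitrary. Summing $\prod_{e\in G}(L_e-1)$ over all $G$ gives
\begin{equation}\label{eq:HN}
\prod_{e\in E_\sigma(S)}L_e=\sum\nolimits^{*}\ \prod_{j=1}^rh(A_j)\prod_{\substack{e\in E_\sigma(S)\\\text{backward}}}L_e .
\end{equation}
By induction on $|S|$, these equations determine $h$.

\medskip\noindent
\textbf{Representations.}
Define $V(S)$ and $B(S)$ like $V$ and $B$, but on the graded vector space with basis $S$. Let $V^{\sst}(S)\subseteq V(S)$ be the set of representations with no subrepresentation of larger slope. Let $\iota(S)$ be the number of inner edges in $E_\sigma(S)$.

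Stratify $V(S)$ according to the $B(S)$-orbit of the Harder--Narasimhan filtration. By the Bruhat decomposition, each orbit of graded filtrations contains exactly one coordinate filtration, given by an ordered set partition $(A_1,\dots,A_r)$. The orbit is an affine space on which a unipotent subgroup of $B(S)$ acts simply transitively. Its dimension is the number $\iota_+$ of forward inner edges in $E_\sigma(S)$.

A point of $V(S)$ has this coordinate filtration as its Harder--Narasimhan filtration precisely when the slopes decrease, the forward entries vanish, and the diagonal blocks lie in $V^{\sst}(A_j)$. The backward entries are arbitrary. If $o_-$ is the number of backward outer edges in $E_\sigma(S)$, we get
\[
[V(S)]=\sum\nolimits^{*}\ \Lef^{\iota_++o_-}\prod_{j=1}^r[V^{\sst}(A_j)] .
\]
Now $\iota(S)=\iota_++\iota_-+\sum_j\iota(A_j)$, where $\iota_-$ counts the backward inner edges. After dividing by $\Lef^{\iota(S)}$, we see that $\Lef^{-\iota(S)}[V^{\sst}(S)]$ satisfies \eqref{eq:HN}. It is therefore equal to $h(S)$.

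\medskip\noindent
\textbf{Conclusion.}
The group $\bar B$ is connected and solvable, so principal $\bar B$-bundles are Zariski locally trivial. Since $[\bar B]=\Lef^{\iota(X)}(\Lef-1)^{n-1}$, we obtain
\[
h(X)=(\Lef-1)^{n-1}[\M_\sigma].
\]
In particular, $C_\sigma(-\theta)=0$ if $\M_\sigma$ is empty. Otherwise, put $v=\ee^{\ii\pi\theta}$. Then $\frac{\Lef-1}{2\pi\ii}=v\,\frac{\sin\pi\theta}{\pi}$ and
\[
\prod_{e\in E_\sigma}\ee^{-\ii\pi\theta_e}=v^{\,\iota(X)-\dim V}=v^{-\dim\M_\sigma-(n-1)} .
\]
Substituting in \eqref{eq:C} finishes the proof.
\end{proof}

\subsection{Lefschetz positivity}

Let $[k]_v=v^{k-1}+v^{k-3}+\dots+v^{1-k}$.

\begin{proposition}\label{prop:lefschetz}
If $\M_\sigma$ is non-empty, then $\pp_\sigma(v)$ is a non-empty sum of products of factors $[k]_v$ with $1\le k\le\alpha_N$.
\end{proposition}
\begin{proof}
We use the following results from \cite[4.2.4, 6.2.5, 6.2.10]{BBD}. Let $p$ be a projective morphism with fibers of dimension at most $D$, and let $\mathcal K$ be a simple perverse sheaf of geometric origin. Then $Rp_*\mathcal K$ is a direct sum of shifts of simple perverse sheaves of geometric origin. Its perverse cohomology is concentrated in degrees $-D,\dots,D$ and satisfies the hard Lefschetz theorem. Consequently, if shifts are recorded by powers of $v$, then the multiplicity of each simple summand is a sum of terms $[k]_v$ with $k\le D+1$.

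Choose parabolic subgroups $B=\mathsf P_0\subset\mathsf P_1\subset\dots\subset\mathsf P_m=\mathsf G$ as follows. In each step, the first diagonal block at one node grows from size $j$ to size $j+1$. In the sequence
\[
R^{\st}/\bar{\mathsf P}_0\to R^{\st}/\bar{\mathsf P}_1\to\dots\to R^{\st}/\bar{\mathsf P}_m=\M\to\text{point},
\]
every map but the last has fiber $\mathbb P^j$ for some $j\le N-1$. The last one has fiber dimension $\binom{N-1}2$, by \eqref{eq:dim}. Thus $D+1\le\alpha_N$ in each step.

The constant sheaf on $\M_\sigma$, shifted by $\dim\M_\sigma$, is a simple perverse sheaf of geometric origin on $R^{\st}/\bar B$. We push it forward one step at a time. At the point, its total graded multiplicity is $\pp_\sigma(v)$.
\end{proof}

\section{Positive expansions}\label{sec:positive}

Propositions \ref{prop:CT}, \ref{prop:chambers} and \ref{prop:poincare} together give the following formula.

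\begin{theorem}\label{thm:formula}
Let $\lambda,\mu,\nu$ have at most $N$ rows, with $|\lambda|=|\mu|+|\nu|$, and let $\theta=1/\alpha<1/N$. For every generic $\eta$ as in \eqref{eq:eta},
\[
f^\lambda_{\mu\nu}(\alpha)=\frac1K\Bigl(\frac{\sin\pi\theta}\pi\Bigr)^{n-1}\sum_{\sigma\text{ admissible}}\pp_\sigma(\ee^{\ii\pi\theta})\,I_\sigma(-\theta),
\]
where $K$ and all the integrals $I_\sigma(-\theta)$ are positive.
\end{theorem}

We can now prove the main result.

\begin{theorem}[Non-negativity]\label{thm:main}
Let $N\ge3$, and suppose that $\lambda$ has at most $N$ rows. Then
\[
f^\lambda_{\mu\nu}(\alpha)\ge0\qquad\text{for all $\mu$, $\nu$ and all $\alpha\ge\alpha_N$.}
\]
If $c^\lambda_{\mu\nu}>0$, then $f^\lambda_{\mu\nu}(\alpha)>0$ for all $\alpha>\alpha_N$.
\end{theorem}
\begin{proof}
We may assume that $\mu$ and $\nu$ have at most $N$ rows and that $|\lambda|=|\mu|+|\nu|$, since the coefficient is zero otherwise. Let $0<\theta<1/\alpha_N$. At $v=\ee^{\ii\pi\theta}$,
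\[
[k]_v=\frac{\sin k\pi\theta}{\sin\pi\theta}>0\qquad\text{for }1\le k\le\alpha_N .
\]
By Proposition~\ref{prop:lefschetz}, the term of $\sigma$ in Theorem~\ref{thm:formula} is positive if $\M_\sigma\ne\emptyset$. All other terms are zero. This proves the first statement for $\alpha>\alpha_N$, and the case $\alpha=\alpha_N$ follows by continuity.

Every representation of $\Q$ has a complete flag of subrepresentations, so it is conjugate to a point of $V$ for some $\sigma$. If the representation is stable, this $\sigma$ is admissible. Hence
\begin{equation}\label{eq:criterion}
f^\lambda_{\mu\nu}(1/\theta)>0\quad\Longleftrightarrow\quad R^{\st}\ne\emptyset ,
\end{equation}
whichever $\eta$ was chosen in \eqref{eq:eta}.

Let $\mathcal C$ be the set of weights $\zeta$ for which $R$ has a $\zeta$-semistable point. Having a subrepresentation of a given dimension vector is a closed condition on $R$. So $\mathcal C$ is cut out by the inequalities $\zeta(W)\le0$, where $W$ ranges over the subrepresentations of a general point of $R$. In particular, $\mathcal C$ is closed and convex.

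Suppose that $c^\lambda_{\mu\nu}>0$. Then the rational function $f^\lambda_{\mu\nu}$ is not identically zero, so it is positive for all but finitely many $\theta\in(0,1/\alpha_N)$. For these $\theta$, \eqref{eq:criterion} shows that $\mathcal C$ contains a neighborhood of $\eta_\theta$. Therefore $\mathcal C$ has non-empty interior, and it contains $\eta_\theta$ for \emph{every} $\theta$ in the interval. By convexity, we can then choose $\eta$ in $\mathcal C$ for every such $\theta$. The second statement now follows from \eqref{eq:criterion}.
\end{proof}

\begin{corollary}
For $\alpha\ge\alpha_N$, the non-negative linear combinations of Jack polynomials in $N$ variables are closed under multiplication. The normalized polynomials $P_\lambda/P_\lambda(1^N)$ have non-negative structure constants that sum to one.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main}, and evaluate at $(1^N)$, where every $P_\lambda$ is positive.
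\end{proof}

\begin{corollary}[Few columns]\label{cor:dual}
Suppose that $\lambda_1\le N$. Then $f^\lambda_{\mu\nu}(\alpha)\ge0$ for $0<\alpha\le1/\alpha_N$. If $c^\lambda_{\mu\nu}>0$, the inequality is strict for $0<\alpha<1/\alpha_N$.
\end{corollary}
\begin{proof}
By \cite[VI.10]{Mac}, there is an algebra automorphism of the ring of symmetric functions that maps each $P_\kappa(x;\alpha)$ to a positive multiple of $P_{\kappa'}(x;1/\alpha)$. So $f^\lambda_{\mu\nu}(\alpha)$ and $f^{\lambda'}_{\mu'\nu'}(1/\alpha)$ have the same sign.
\end{proof}

Recall that $g^\lambda_{\mu\nu}$ is a polynomial in $\alpha$, by the theorem of Knop and Sahi \cite{KS}.

\begin{corollary}[Extreme coefficients]\label{cor:extreme}
For any partitions $\lambda,\mu,\nu$ with $g^\lambda_{\mu\nu}\ne0$, the highest and the lowest non-zero coefficient of $g^\lambda_{\mu\nu}$ are positive.
\end{corollary}
\begin{proof}
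Take $N\ge\max(3,\ell(\lambda),\lambda_1)$. By Theorem~\ref{thm:main} and Corollary~\ref{cor:dual}, the polynomial is non-negative for all large $\alpha$ and for all small $\alpha>0$.
\end{proof}

\begin{remark}
A bound on $\alpha$ is needed for the terms in Theorem~\ref{thm:formula} to be non-negative one by one. For instance, the normalized Poincar\'e polynomial of $\mathbb P^{m-1}$ is $[m]_v$, which changes sign at $\theta=1/m$. To reach all $\alpha>0$, one would have to control cancellation between different chambers.
\end{remark}

\begin{question}
Are the structure constants of the Macdonald polynomials in $N$ variables non-negative for $0\le q\le t^{\alpha_N}<1$? This would connect Theorem~\ref{thm:main} with the Hall--Littlewood case.
\end{question}

\begin{question}
Does Theorem~\ref{thm:main} have a refinement in which one factor is the Jack limit of a permuted-basement polynomial from \cite{Ale}, as in \cite{DJL} for $q=0$?
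\end{question}

\section*{Appendix: Examples of the chamber expansion}

Here we illustrate Propositions \ref{prop:chambers} and \ref{prop:poincare} on a smaller quiver, where both sides can be evaluated. It has $m\ge2$ arrows from a node of dimension $d$ to a node of dimension $1$. Let $m\theta<1$, and let $\xi$ take the value $k\ge1$ at the first node. In an admissible ordering, the sink comes first.

For $d=1$, we have $\M_\sigma=\mathbb P^{m-1}$. The expansion reads
\[
\frac{(m\theta)_k}{k!}=\frac{\sin\pi\theta}\pi\cdot\frac{\sin\pi m\theta}{\sin\pi\theta}\int_0^\infty\ee^{-kx}(\ee^x-1)^{-m\theta}\,dx ,
\]
which is Euler's beta integral.

For $d=2$, there are two admissible orderings. For both of them, $\M_\sigma$ is the variety of flags $\mathbb C\subset\mathbb C^2\subset\mathbb C^m$, so that $\pp_\sigma=[m]_v[m-1]_v$. The two chambers combine into a Selberg integral, and the expansion gives
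\begin{multline*}
\frac{\sin\pi m\theta\,\sin\pi(m-1)\theta}{\pi^2}\int_{[0,1]^2}|u_1-u_2|^{2\theta}\prod_{a=1}^2u_a^{k+(m-1)\theta-1}(1-u_a)^{-m\theta}\,du\\
=\frac{\Gamma(1+2\theta)}{\Gamma(1+\theta)^2}\cdot\frac{(m\theta)_k\,((m-1)\theta)_k}{k!\,(1+\theta)_k}.
\end{multline*}
The right-hand side is $\|P_{(k,k)}\|_2^2\;b_{(k,k)}P_{(k,k)}(1^m)$, which is the value of the torus integral by \eqref{eq:cauchy}.

\end{document}
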